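# Faltings heights in division towers of algebraic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the stable Faltings height grows along two kinds of towers over an arbitrary hyperbolic curve defined over a number field. The first consists of the abelian covers obtained by pulling back multiplication by $n$ on a semiabelian variety. The second consists of the covers trivializing the $n$-torsion of a non-isotrivial abelian scheme. In both cases the height is asymptotic to $c\,g_n\log n$, where $g_n$ is the genus and $c\in(1/6,1/3]$ is an explicit rational number read off from the zeros of the Kodaira–Spencer map. The proof does not require knowing the stable reduction of the covers. For most of these towers we also obtain the asymptotics of the Arakelov self-intersection of the dualizing sheaf.

## 1. Introduction

This paper computes the growth of the Faltings height along the towers of curves that arise from division by $n$. We begin by fixing the setting. Let $C$ be a smooth projective geometrically connected curve over a number field $K$, let $S\subset C(K)$ be finite, and let $U=C\setminus S$. We assume that
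$$\chi:=2g(C)-2+\#S>0.$$
A *division tower* is a sequence of connected Galois étale covers $\pi_n:U_n\to U_{\overline K}$ of one of the following types.

- **Type A.** We are given a semiabelian variety $G$ and a finite morphism $\varphi:U\to G$ which is surjective on $H_1(-,\mathbb Z)$. The cover $U_n$ is the pullback of $[n]:G\to G$ by $\varphi$.
- **Type L.** We are given a non-isotrivial abelian scheme $A\to U$ whose monodromy around each point of $S$ is unipotent and non-trivial. The cover $U_n$ is the smallest one over which $A[n]$ is constant.

Every non-isotrivial abelian scheme over a curve satisfies the conditions of type L after adding a level 3 structure and filling in the points of good reduction.

Let $d_n=\deg\pi_n$, let $C_n$ be the smooth compactification of $U_n$, let $g_n$ be its genus, and let $S_n=C_n\setminus U_n$. The ramification indices over $S$ are comparable to $n$, so
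$$\#S_n=O(d_n/n),\qquad 2g_n-2=\chi d_n+O(d_n/n).$$

We want the asymptotics of the stable Faltings height $h(C_n)$ and of the self-intersection of the dualizing sheaf. Earlier work falls into three groups.

1. *Modular curves.* Asymptotic formulas go back to Abbes–Ullmo [AU], Michel–Ullmo [MU] and Jorgenson–Kramer [JK]. For later developments see [Ma, GP, Mod]. These results rely on explicit integral models and automorphic forms.
2. *Special covers of the line branched at three points.* Upper bounds for Fermat curves were obtained in [Kü, CK, CM, AB], again from explicit models. Wilms [W] computed the height of the curves $y^2=x^n-1$.
3. *Arbitrary covers.* Javanpeykar [Ja] proved upper bounds that are polynomial in the degree.

For a general $U$ there are no explicit models at the primes dividing $n$. To our knowledge even the order of magnitude of $h(C_n)$ was unknown, for instance for the homology covers of a given curve of genus 2.

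### 1.1. Summary of the main results

Each division tower comes with a non-zero map of vector bundles on $C$,
$$\theta:T_C(-\log S)\longrightarrow\mathcal E .$$
In type A, $\mathcal E=\operatorname{Lie}G\otimes\mathcal O_C$ and $\theta=d\varphi$. In type L, $\mathcal E$ is the tensor product of the Lie algebras of the semiabelian extensions of $A$ and $A^\vee$, and $\theta$ is the Kodaira–Spencer map. At a point of $S$ the value of $\theta$ is given by the local monodromy, so it is non-zero. For $x\in U(\overline K)$ let $e_x=1+\operatorname{ord}_x\theta$, and put
$$\kappa=2\chi-\sum_{x}\frac{(e_x-1)^2}{e_x},\qquad \beta(n)=1+\sum_{p\mid n}\frac{\log p}{p-1}.\tag{1.1}$$
We have $\beta(n)=O(\log\log n)$, and $\beta$ is bounded on prime powers.

All invariants below are divided by the degree of the field over which they are computed. We write $\delta_{\rm fin}$ for the contribution of the nodes of the stable model to Noether's formula. We write $\omega^2_{\rm hyp}$ and $\omega^2_{\rm Ar}$ for the self-intersection of its dualizing sheaf with the hyperbolic and the Arakelov metric. Implied constants depend only on the tower.

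**Theorem 1.2.** *For every division tower, as $n\to\infty$:*

1. $h(C_n)=\dfrac{\kappa}{12}\,d_n\log n+O(d_n\beta(n))$.
2. $\delta_{\rm fin}(C_n)=O(d_n\beta(n))$.
3. $\omega^2_{\rm hyp}(C_n)=\kappa\, d_n\log n+O(d_n\beta(n))$.

There is no restriction on the prime factors of $n$ or on their exponents.

**Corollary 1.3.** *The ratio $h(C_n)/(g_n\log n)$ tends to $\kappa/(6\chi)\in(1/6,1/3]$. The limit equals $1/3$ if and only if $\theta$ has no zeros. In particular:*

1. *If $\#S\ne1$, the covers of $U$ with group $H_1(U,\mathbb Z/n)$ satisfy $h(C_n)\sim\frac13g_n\log n$.*
2. *Suppose $F\in K(C)$ is not a proper power over $\overline K$ and $S$ is its set of zeros and poles. Then the curves $y^n=F$ satisfy*
$$h(C_n)=\frac{n\log n}{12}\sum_{x\in U(\overline K)}\Big(e_x-\frac1{e_x}\Big)+O(n\beta(n)),$$
*where $e_x$ is the ramification index of $F$ at $x$.*

For example, a general polynomial $F$ of degree $m\ge 2$ gives the leading term $\frac{m-1}{8}n\log n$. The polynomial $1-x^m$ gives curves of the same genus, with leading term $\frac{m^2-1}{12m}n\log n$.

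**Theorem 1.4.** *Suppose that the tower has type A with $\dim G\ge2$, or that it has type L and $n$ is squarefree. Then*
$$\omega^2_{\rm Ar}(C_n)=\kappa\,d_n\log n+O(d_n\beta(n)),$$
*and Faltings' delta invariant of $C_n$, averaged over the complex embeddings, is $O(g_n)$.*

We make no claim about $\omega^2_{\rm Ar}$ in the remaining cases.

### 1.2. Outline of the paper

Section 2 fixes notation and recalls the facts we need about skeleta and intersection numbers. Section 3 determines which $p$-adic discs of $U$ lift to $U_n$. Section 4 turns this into estimates for the stable model. Section 5 treats the infinite places and proves Theorem 1.2 and Corollary 1.3. Theorem 1.4 is proved in Section 6.

### 1.3. Summary of the techniques

At a finite place, the metric defined by the stable model is the Kobayashi–Royden metric: it is determined by the analytic discs in the curve. This goes back to Berkovich [Be, §4.5]. Baldassarri [Ba] relates the discs on which a cover splits to semistable models in a similar spirit.

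We show that a disc lifts to $U_n$ essentially when $\theta$ is divisible by $n$ on it, with a loss of $p^{O(1/(p-1))}$. One direction adapts Fontaine's argument for lifting torsion points [Fo]. The other uses the Hodge–Tate map.

This determines the metric of the stable model of $U_n$ up to a small error, although the model itself stays unknown. An energy estimate then converts the same error bound into a bound for the nodes. At infinity we compare the hyperbolic and Arakelov metrics through heat kernels, as in [AU, JK].

## 2. Preliminaries

### 2.1. Conventions

We enlarge $K$ so that the zeros of $\theta$ are rational and $(C,S)$ has a stable model over $\mathcal O_K$.

For a place $v$ above $p$, let $\mathbb C_v$ be the completed algebraic closure, with $|p|=1/p$ and valuation ring $\mathfrak o$. Let $D$ be the open unit disc, and put
$$\varpi=p^{-1/(p-1)},\qquad \ell_v=-\log|n|,\qquad \nu_v=[K_v:\mathbb Q_p]/[K:\mathbb Q].$$
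We denote by $(c_v)$ non-negative constants in $\log|\mathbb C_v^\times|$ that are independent of $n$ and vanish for almost all $v$. They will be enlarged finitely many times. Put
$$\eta_v=c_v+\frac{2\log p}{p-1}\ \text{ if }p\mid n,\qquad \eta_v=c_v\ \text{ otherwise}.$$
Then
$$\sum_v\nu_v\ell_v=\log n,\qquad\sum_v\nu_v\eta_v=O(\beta(n)).\tag{2.1}$$
All local estimates will be uniform in $n$, in $v$, and in the embedding $\overline K\to\mathbb C_v$.

### 2.2. Skeleta and discs

We refer to [Be, ABBR] for this subsection. The stable model of $(C,S)$ defines a skeleton $\Gamma\subset U^{\rm an}$. It has a vertex for each component, an edge of length $-\log|a|$ for each node $xy=a$, and an infinite leg for each point of $S$. Every vertex has positive genus or valence at least 3.

The components of $U^{\rm an}\setminus\Gamma$ are open discs, which we call *maximal discs*. We write $D_y$ for the one containing $y$.

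The model also defines a metric on $\omega_C(S)$. If $t:D_y\cong D$ is a coordinate, then $\|dt\|=1$ on $D_y$. This is immediate from the usual local generators at smooth points, marked points and nodes.

**Lemma 2.2.**

1. *Every analytic map $\gamma:D\to U^{\rm an}$ has image in a maximal disc.*
2. *Let $\Gamma_n$ be the skeleton of $(C_n,S_n)$. Then $\pi_n^{-1}(\Gamma)\subset\Gamma_n$, and the preimages of vertices are vertices.*
3. *An open subset of $U_n^{\rm an}$ isomorphic to a punctured disc contains no vertex.*

*Proof.* Suppose $\gamma$ is non-constant and meets $\Gamma$. Choose a point $\xi$ of the closed set $\gamma^{-1}(\Gamma)$ that is minimal in the tree $D$. It has type 2 or 3. Since $\xi$ has genus zero, so does $\gamma(\xi)$, and hence $\Gamma$ has two directions at $\gamma(\xi)$. The map $\gamma$ is surjective on directions, so a downward direction at $\xi$ is sent into $\Gamma$. This contradicts minimality and proves (1).

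Applying (1) to the maximal discs of $U_n$ gives the inclusion in (2). A preimage of a vertex therefore has positive genus or valence at least 3 in $\Gamma_n$.

For (3), a punctured disc is a ray together with open discs, and these discs avoid $\Gamma_n$ by (1). ∎

**Definition 2.3.** The bundle $\omega_{C_n}(S_n)=\pi_n^*\omega_C(S)$ carries the metric $\|\cdot\|_n$ of the stable model of $(C_n,S_n)$ and the pulled back metric $\|\cdot\|$. We define the model function $f_v$ on $C_n^{\rm an}$ by $\|\cdot\|_n=e^{-f_v}\|\cdot\|$.

The function $f_v$ is invariant under deck transformations, so we also view it on $C^{\rm an}$. By Lemma 2.2 and the Schwarz lemma, for $y\in U(\mathbb C_v)$,
$$e^{-f_v(y)}=\max\{\,|\gamma'(0)| : \gamma:D\to D_y\cong D,\ \gamma(0)=y,\ \gamma\text{ lifts to }U_n\}.\tag{2.4}$$

### 2.3. Intersection numbers

Let $\overline M$ be an adelically metrized line bundle on a curve [Z, CL], and let $u$ be a model function at $v$. Let $\overline M(u)$ be obtained by multiplying the metric by $e^{-u}$. Then $c_1(\overline M(u))=c_1(\overline M)+dd^cu$, and
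$$\overline M(u)^2-\overline M^2=\nu_v\int u\,\big(c_1(\overline M)+c_1(\overline M(u))\big),\qquad \int u\,dd^cu=-\int(u')^2 .\tag{2.5}$$
The last integral is over any skeleton through which $u$ factors.

Let $\mathcal X$ be a nodal model of a curve $X$ of genus $g\ge2$. Let $\delta_v(\mathcal X)$ be the total length of its nodes at $v$, and let $\delta_{\rm fin}(\mathcal X)=\sum\nu_v\delta_v(\mathcal X)$. Give $\omega_{\mathcal X}$ the hyperbolic metric. Deligne's Riemann–Roch isometry [D2, So] gives
$$12h(X)=\overline\omega_{\mathcal X}^2+\delta_{\rm fin}(\mathcal X)-6\log\frac{\det{}'\Delta}{\rm Area}+O(g).\tag{2.6}$$
Here $\Delta$ is the hyperbolic Laplacian, the logarithm is averaged over the complex embeddings, and the last term depends only on $g$.

In particular, $\overline\omega_{\mathcal X}^2+\delta_{\rm fin}(\mathcal X)$ is independent of $\mathcal X$. The stable model has the smallest $\delta_{\rm fin}$.

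## 3. Lifting analytic discs

We give $\mathcal E$ the $v$-adic norm whose unit ball at each point comes from the Lie algebras of the semiabelian $\mathfrak o$-models. It is continuous, and it comes from a single integral model for almost all $v$. For $s\in S$, let $w$ be a coordinate identifying the residue disc of $s$ with $D$ and vanishing at $s$.

**Proposition 3.1.** *For a suitable choice of $(c_v)$, the following hold for every analytic map $\gamma:D\to U^{\rm an}$.*

1. *If $\gamma$ lifts to $U_n$, then $\|\theta(\gamma')\|\le|n|e^{\eta_v}$ on $D$.*
2. *If $\|\theta(\gamma')\|\le|n|$ on $D$, then $\gamma$ lifts to $U_n$ over the disc of radius $e^{-\eta_v}$.*
3. *Over $0<|w|<(|n|e^{-\eta_v})^4$, each component of $U_n$ is a Kummer cover $z^N=w$.*

### 3.1. Towers of type A

*Proof of Proposition 3.1 in type A.* By Raynaud's uniformization [BL], $G^{\rm an}$ is the quotient by a lattice of the analytic generic fibre of $\widetilde G$, an extension of an abelian $\mathfrak o$-scheme by a split torus. Let $\mathbb B\subset G^{\rm an}$ be the open unit ball given by the formal group of $\widetilde G$.

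Every analytic map $\psi:D\to G^{\rm an}$ has image in $\psi(0)+\mathbb B$ (cf. [Ch]). Indeed, $\psi$ lifts to $\widetilde G$. Its projection to the abelian part has constant reduction, because abelian varieties contain no rational curves. Over a residue ball the torus bundle is trivial, and a unit $u$ on $D$ satisfies $|u/u(0)-1|<1$.

It follows that $\|\psi'\|\le1$. If $\gamma$ lifts, then $\varphi\gamma=n\psi$ for some $\psi$, which proves (1).

Now let $\psi:D\to G^{\rm an}$ satisfy $\psi(0)=0$ and $\|\psi'\|\le|n|$. If $p\nmid n$, then $[n]$ is an automorphism of $\mathbb B$, so $\psi$ is divisible by $n$. If $p\mid n$, the inequality $|j|\ge\varpi^{j-1}$ gives $\|\log\psi(t)\|\le|n||t|$ for $|t|<\varpi$. Hence $\exp(n^{-1}\log\psi)$ converges on that disc and divides $\psi$ by $n$. This proves (2).

Finally, on the residue disc of $s$ we have $\varphi=\lambda(w)+\psi(w)$, where $\lambda$ is a cocharacter and $\psi:D\to G^{\rm an}$ is analytic. Since $\|\psi'\|\le1$, the previous paragraph shows after rescaling that $\psi$ is divisible by $n$ on $|w|<|n|e^{-\eta_v}$. On this disc the cover is split by $w^{1/n}$, which proves (3). ∎

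### 3.2. $p$-divisible groups over a disc

Let $H$ be a $p$-divisible group over $\mathfrak o[[t]]$. Its Dieudonné module $\mathbf D$ carries a connection $\nabla$ and sits in an exact sequence
$$0\to\omega_{H^\vee}\to\mathbf D\to\operatorname{Lie}H\to0.$$
The operator $\nabla_{d/dt}$ induces the Kodaira–Spencer map $\mathrm{KS}:\omega_{H^\vee}\to\operatorname{Lie}H$, which has norm at most 1.

**Lemma 3.2.** *Let $n>1$ be a power of $p$.*

1. *If $H[n]$ is constant over $D$, then $\|\mathrm{KS}\|\le|n|\varpi^{-2}$ on $D$.*
2. *If $\|\mathrm{KS}\|\le|n|$ on $D$, then $H[n]$ is constant over $|t|<\varpi^2$.*

*Proof.* (1) Exhausting $D$ by closed discs and rescaling, we may work over $\mathfrak o\langle t\rangle$. This ring is integrally closed in its generic fibre, so every section $P$ of $H[n]$ over the disc is integral.

By Cartier duality, $P$ is a homomorphism $H^\vee[n]\to\mu_n$. The pullback of $dT/T$ is the Hodge–Tate class $\mathrm{HT}(P)\in\omega_{H^\vee}/n$. The form $dT/T$ is horizontal in the Dieudonné crystal of $\mu_n$. By functoriality of the crystal [BBM], $\mathrm{HT}(P)$ is horizontal in $\mathbf D/n$. Hence
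$$\mathrm{KS}(\mathrm{HT}(P))\equiv0\pmod n.$$
For a $p$-divisible group $H_0$ over $\mathfrak o$, the cokernel of $\mathrm{HT}:T_pH_0\otimes\mathfrak o\to\omega_{H_0^\vee}$ is killed by $p^{2/(p-1)}$ [Fa, Théorème II.1.1]. Applying this at each classical point gives (1).

(2) Taylor's formula gives a horizontal orthonormal basis of $\mathbf D$ over $|t|<\varpi$. In this basis, $\omega_{H^\vee}$ is the graph of a matrix $Z(t)$ with $Z(0)=0$ and $\|Z'\|=\|\mathrm{KS}\|\le|n|$. Integrating, we get $\|Z(t)\|\le|n||t|$ for $|t|<\varpi^2$.

Take $a\ne 0$ with $|a|<\varpi^2$, and let $B=\mathfrak o\langle t/a\rangle$. Modulo $a$, the group $H$ equals its fibre $H_0$ at the origin. The ideal $aB$ has topologically nilpotent divided powers, and the Hodge filtrations of $H$ and $H_0$ agree modulo $na$. By the Grothendieck–Messing theorem [Me], $H\cong H_0$ over $B/na$.

Each $P_0\in H_0[n](\mathfrak o)$ therefore defines a point of $H(B/na)$. By formal smoothness it lifts to a point $P\in H(B)$, and $nP\equiv0\pmod{na}$. Then
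$$P-\exp\big(n^{-1}\log(nP)\big)$$
is an $n$-torsion section congruent to $P_0$ modulo $a$. Reduction modulo $a$ is injective on the torsion of $H_0(\mathfrak o)$. So these sections are distinct, and they trivialize $H[n]$ over $|t|\le|a|$. ∎

### 3.3. Towers of type L

Replacing $A$ by $(A\times A^\vee)^4$ changes neither $U_n$ nor the zeros of $\theta$. By Zarhin's trick we may therefore assume that $A$ is principally polarized. Let $m=3$ if $p\ne3$, and let $m=4$ if $p=3$. Let $\overline{\mathcal A}$ be a smooth projective toroidal compactification of the moduli space of level $m$.

We use the following description from [FC, Chapter III, §§7 and 9, and Chapter IV]; see also [MP, §1]. Let $R$ be the completed strict local ring of $\overline{\mathcal A}$ at a closed point of characteristic $p$, and let $b\in R$ be an equation of the boundary.

- The universal abelian scheme over $R[1/b]$ is associated with a 1-motive $M=[u:Y\to\widetilde G]$. Here $\widetilde G$ is an extension over $R$ of an abelian scheme by a split torus $T$.
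- The map $u$ takes values in $T(R[1/b])+\widetilde G(R)$.
- The abelian scheme and $M$ have the same $n$-torsion. They also have the same Kodaira–Spencer map, compatibly with the lattices in the Lie algebras.

We also use that the de Rham realization of a 1-motive over a $p$-adic base, with its connection, is the Dieudonné module of its $p$-divisible group [AnB].

*Proof of Proposition 3.1 in type L.* We first choose $c_v$ so that every disc of radius $e^{-c_v}$ inside a maximal disc lifts to $U_m$ and then maps to the tube of a closed point of $\overline{\mathcal A}$.

Such a choice is possible for two reasons. A finite étale cover of $D$ splits over all subdiscs whose radius is small in terms of $p$ and the degree [Lü]. Moreover, $C_m\to\overline{\mathcal A}$ extends to some semistable model, and sufficiently small discs avoid the skeleton of that model.

We require the same property for the punctured discs $0<|w|<e^{-c_v}$, after extracting an $m$-th root of $w$. By spreading out, we may take $c_v=0$ for almost all $v$.

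Pull $M$ back to such a small disc, rescaled to be $D$. A unit on $D$ is a constant times an element of $1+t\mathfrak o[[t]]$. Hence $u=u_0+u_1$, where
$$u_0:Y\to T(\mathbb C_v),\qquad u_1:Y\to\widetilde G(\mathfrak o[[t]]).$$
Let $M_1$ be the 1-motive over $\mathfrak o[[t]]$ defined by $u_1$. Since $u_0$ is constant and $T(\mathbb C_v)$ is divisible, $M$ and $M_1$ have isomorphic torsion over $D$ and the same Kodaira–Spencer map.

The prime-to-$p$ torsion of $M_1$ is étale over a strictly henselian ring, so it is constant. Parts (1) and (2) now follow from Lemma 3.2 applied to $M_1[p^\infty]$. For (1), we restrict $\gamma$ to the disc of radius $e^{-c_v}$ around each point, and if $p\nmid n$ we simply use $\|\mathrm{KS}\|\le1$.

Near $s\in S$, let $t$ be the rescaled $m$-th root of $w$. The same decomposition holds, except that the coordinates of $u_0$ are now monomials in $t$. Since $\|\mathrm{KS}\|\le1$, Lemma 3.2(2) and a rescaling show that $M_1[n]$ is constant on $|t|<|n|\varpi^2$. If $p\nmid n$, it is constant on all of $D$. On the corresponding punctured disc, $M[n]$ is split by $t^{1/n}$. Since $m\le4$, this proves (3). ∎

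## 4. The finite places

### 4.1. The metric of the stable model

If $x$ and $y$ lie in one maximal disc with coordinate $t$, put $\|x,y\|=|t(x)-t(y)|$. Otherwise put $\|x,y\|=1$. In this section $x$ runs over the zeros of $\theta$.

The function $\|x,\cdot\|$ is the norm of the canonical section of $\mathcal O(x)$ for a model metric. For almost all $v$ this metric comes from the smooth model. After enlarging $(c_v)$, we therefore have
$$\Big|\log\|\theta\|-\sum_x(e_x-1)\log\|x,\cdot\|\Big|\le c_v,\qquad \|x,x'\|\ge e^{-c_v}\quad(x\ne x').\tag{4.1}$$
Define the model function
$$q_v=\ell_v-\sum_x(e_x-1)\min\big(-\log\|x,\cdot\|,\ \ell_v/e_x\big).$$
Let $I_x$ be the segment of length $\ell_v/e_x$ that leaves $\Gamma$ in the direction of $x$. Then $q_v=\ell_v$ on $\Gamma$, and $q_v$ is locally constant outside the segments $I_x$.

**Proposition 4.2.** *We have $f_v=q_v+O(\eta_v)$.*

*Proof.* By density it suffices to check this at $y\in U(\mathbb C_v)$. Take a coordinate $t$ on $D_y$ centred at $y$, and put
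$$P(t)=\prod_{x\in D_y}(t-t(x))^{e_x-1},\qquad\Theta(r)=r\prod_x\max(\|x,y\|,r)^{e_x-1}\quad(0<r\le1).$$
Thus $\Theta(r)/r$ is the supremum of $|P|$ on the disc of radius $r$, and it is non-decreasing in $r$. Define $\rho$ by $\Theta(\rho)=|n|$.

By (4.1), Proposition 3.1(2) applies to $\gamma(t)=at$ whenever $|a|\le\rho e^{-c_v}$. By (2.4), this gives $f_v(y)\le-\log\rho+O(\eta_v)$.

Conversely, let $\gamma$ be as in (2.4), and let $r=|\gamma'(0)|$. Proposition 3.1(1) gives $\sup_D|P(\gamma)\gamma'|\le|n|e^{O(\eta_v)}$. The supremum norm on $D$ is multiplicative, $\sup|\gamma'|\ge r$, and $\gamma(D)$ contains the open disc of radius $r$. Hence $\Theta(r)\le|n|e^{O(\eta_v)}$, and so $r\le\rho e^{O(\eta_v)}$. Therefore $f_v(y)=-\log\rho+O(\eta_v)$.

It remains to compute $\rho$. By (4.1), discarding all zeros except one nearest to $y$ changes $\log\Theta$, $\log\rho$ and $q_v(y)$ by $O(c_v)$. For a single zero $x$,
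$$\rho=|n|\,\max(\|x,y\|,|n|^{1/e_x})^{1-e_x}=e^{-q_v(y)}.$$
If there are no zeros, then $\rho=|n|=e^{-q_v(y)}$. ∎

Let $\overline L$ be $\omega(S)$ on the stable model of $(C,S)$, with a fixed smooth metric at infinity. Let $\mathcal C_n$ be the stable model of $(C_n,S_n)$. Let $\overline L_n$ be $\omega_{\mathcal C_n}(S_n)$ with the pulled back metric at infinity.

**Corollary 4.3.** *We have $\overline L_n^2=\kappa\,d_n\log n+O(d_n\beta(n))$.*

*Proof.* The measure $c_1(\overline L)$ has mass $\chi$ and is supported on $\Gamma$. Two of the segments $I_x$ overlap in length at most $c_v$. By (2.5),
$$\overline L(q_v)^2-\overline L^2=\nu_v\Big(2\chi\ell_v-\sum_x(e_x-1)^2\frac{\ell_v}{e_x}+O(c_v)\Big)=\nu_v\big(\kappa\ell_v+O(c_v)\big).$$
At $v$, the bundle $\overline L_n$ is the twist of $\pi_n^*\overline L(q_v)$ by $f_v-q_v=O(\eta_v)$. Both curvature measures have total variation $O(d_n)$. For $\overline L_n$ this holds because the measure is positive of mass $\chi d_n$. So the twist contributes $O(\nu_vd_n\eta_v)$. Summing over $v$ and using (2.1) gives the result. ∎

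### 4.2. Nodes and marked points

**Proposition 4.4.** *We have $\delta_v(\mathcal C_n)=O(d_n\eta_v)$.*

*Proof.* Let $\Sigma=\Gamma\cup\bigcup_xI_x$. Enlarge and subdivide $\Sigma$ and $\Gamma_n$ so that $\pi_n$ restricts to a finite map of annuli along each open edge [ABBR].

Suppose the local degree over an edge of length $du$ is $k$. Since the cover is Galois, this edge has $d_n/k$ preimages, each of length $du/k$. Their total length is $d_n\,du/k^2$.

We split the finite edges of $\Gamma_n$ into two classes. On each of them, if $z$ is a coordinate of the annulus, then $f_v=-\log\|\pi_{n*}(z\partial_z)\|$.

**Edges not lying over $\Sigma$.** The annulus maps into a maximal disc with coordinate $t$, so $f_v=-\log|z\,dt/dz|$. The Laurent series $z\,dt/dz$ is invertible and has no constant term. Hence the slope of $f_v$ is a non-zero integer, while $q_v$ is constant on the edge. The total length of these edges is therefore at most
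$$\int\big((f_v-q_v)'\big)^2=-\int(f_v-q_v)\,dd^c(f_v-q_v)=O(d_n\eta_v).$$
These integrals are taken on $C_n^{\rm an}$. The last step uses Proposition 4.2 and the total variation bound from the proof of Corollary 4.3.

**Edges lying over $\Sigma$.** Those over the finite edges of $\Gamma$ contribute $O(d_nc_v)$. By Proposition 3.1(3) and Lemma 2.2(3), on each leg we need only consider the initial segment of length $4(\ell_v+\eta_v)$. We must treat these segments and the $I_x$. If $p\nmid n$, they all have length $O(\eta_v)$, so assume that $p\mid n$.

Let $\tau$ be the distance to $\Gamma$, and let $t$ be a coordinate on the annulus downstairs. Then $\|t\partial_t\|=e^{-\tau}$. The dominant term of $t$ as a series in $z$ has degree $\pm k$, so $|z\,dt/dz|\ge|k||t|$. Consequently
$$-\log|k|\ \ge\ f_v-\tau\ =\ q_v-\tau+O(\eta_v).$$
Let $u$ be the distance to the far end of the segment. On $I_x$ we have $q_v-\tau=e_xu+O(c_v)$. On a leg we have $q_v-\tau=\ell_v\ge u/4-\eta_v$.

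In both cases $-\log|k|\ge(u-u_0)/4$ for some $u_0=O(\eta_v)$. For $u>u_0$ this forces $p\mid k$ and $k\ge e^{(u-u_0)/4}$. Thus
$$\int\frac{du}{k^2}\le u_0+\int_0^\infty\min(p^{-2},e^{-u/2})\,du=u_0+\frac{4\log p+2}{p^2}=O(\eta_v).\qquad∎$$

Fix a $K$-rational local parameter $w_0$ at $s\in S$. Let $s'\in S_n$ lie over $s$, with ramification index $N$. The covector $d(w_0^{1/N})$ at $s'$ is defined up to a root of unity.

**Lemma 4.5.** *In $\omega_{\mathcal C_n}|_{s'}$ we have $\log\|d(w_0^{1/N})\|_v=O(\ell_v+\eta_v)$.*

*Proof.* Let $\zeta$ be a coordinate on the residue disc of $s'$. By Lemma 2.2(2), this disc maps into the residue disc of $s$. So $w=a\zeta^N+\cdots$ with $|a|\le1$.

By Lemma 2.2(3), the Kummer disc around $s'$ from Proposition 3.1(3) lies inside the residue disc. The Schwarz lemma then gives $|a|\ge(|n|e^{-\eta_v})^4$. Finally, $\log|dw_0/dw|=O(c_v)$ at $s$. ∎

## 5. The infinite places

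Fix a complex embedding, and let $n$ be large. Around each $s\in S$ choose a coordinate disc $|w|<1$, so that these discs are disjoint, and put $y=-\log|w|$. Let $W\subset U$ be the compact surface obtained by removing the regions $y>2$. The hyperbolic metric of $C_n$ descends to a metric on $C$ with cone angle $2\pi/N$ at $s$, where $N$ is the ramification index over $s$.

**Lemma 5.1.** *Uniformly in $n$, this metric is comparable to a fixed metric on $W$, and*
$$|w\partial_w|\asymp\frac1{N\sinh(y/N)}\qquad(y\ge1).$$
*The injectivity radius of $C_n$ is bounded below.*

*Proof.* By the maximum principle, the metric lies between the hyperbolic metric with some fixed small cone angles and the complete hyperbolic metric of $U$. This gives the first claim.

In the coordinate $z=w^{1/N}$, the right hand side of the formula is the Poincaré metric of $|z|<1$. The Schwarz lemma gives the upper bound.

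For the lower bound, compare with $1/(N\sinh((y+a)/N))$. This metric has curvature $-1$ and is smooth at $z=0$. For a large constant $a$ it is smaller than ours on $y=1$, and hence on $y\ge1$ by the maximum principle.

It follows that every ball of some fixed radius in $C_n$ lies in one of the discs $|z|<1$ or in a lift of a disc of $U$. This bounds the injectivity radius. ∎

**Lemma 5.2.** *We have $\log\det{}'\Delta=O(g_n)$.*

*Proof.* For $t\le1$, the bound on the injectivity radius and the Selberg trace formula give
$$\operatorname{Tr}e^{-t\Delta}={\rm Area}\cdot\Big(\frac1{4\pi t}-\frac1{12\pi}+O(t)\Big).$$
For $t\ge1$, Gross, Lachman and Nachmias [GLN, Theorem 2] show that a closed hyperbolic surface of genus $g$ with injectivity radius bounded below satisfies $\operatorname{Tr}e^{-t\Delta}-1=O(g/\sqrt t)$. Inserting both estimates in the Mellin transform that defines $\det'\Delta$ gives the claim. ∎

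*Proof of Theorem 1.2.* Let $\overline\omega$ be $\omega_{\mathcal C_n}$ with the hyperbolic metric. The difference $\overline L_n-\overline\omega$ is $\mathcal O(S_n)$ with a smooth metric. Let $\mathbf 1$ be its canonical section. Then
$$\overline L_n^2-\overline\omega^2=\sum_{s'\in S_n}\widehat{\deg}\,(\overline L_n+\overline\omega)|_{s'}-\int\log\|\mathbf 1\|\,\big(c_1(\overline L_n)+c_1(\overline\omega)\big),$$
where the integral is averaged over the complex embeddings.

Each term of the sum is $O(\log n)$. For $\overline L_n$, the residue trivializes the bundle along $s'$, and the generator $dz/z=N^{-1}dw/w$ has norm comparable to $1/N$ at infinity. For $\overline\omega$, use Lemma 4.5 at the finite places and Lemma 5.1 at infinity. There are $O(d_n/n)$ terms, so the sum is $O(d_n)$.

The integral is $d_n$ times an integral on $C$. The function $\log\|\mathbf 1\|$ is bounded on $W$. Near $S$ it equals $-\log r+O(1)$, where $r=N\sinh(y/N)$ satisfies $y\le r\le e^y$. Its integral against a fixed smooth form is therefore bounded. The hyperbolic area form has density comparable to $r^{-2}$ in the coordinates $(y,\arg w)$, and $(1+\log r)/r^2=O(y^{-3/2})$. So the integral is $O(d_n)$.

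Corollary 4.3 now gives $\overline\omega^2=\kappa d_n\log n+O(d_n\beta(n))$. Proposition 4.4 gives $\delta_{\rm fin}(\mathcal C_n)=O(d_n\beta(n))$. Part (1) follows from (2.6) and Lemma 5.2. Parts (2) and (3) follow from the remarks after (2.6). ∎

*Proof of Corollary 1.3.* The monodromy group is infinite, so $g_n\to\infty$ and the limit is $\kappa/(6\chi)$.

The line bundle $T_C(-\log S)(\sum(e_x-1)x)$ is a subbundle of $\mathcal E$. The dual of $\mathcal E$ is nef, since it is trivial or a tensor product of Hodge bundles. Hence $\sum(e_x-1)\le\chi$, and so $\chi<\kappa\le2\chi$. Equality on the right holds exactly when $\theta$ has no zeros.

For (1), take $\varphi$ to be the Albanese map of $U$. When $\#S\neq1$ it is finite, and $d\varphi$ has no zeros because $\omega_C(S)$ is globally generated.

For (2), take $\varphi=F:U\to\mathbb G_m$. Counting the zeros of $dF/F$ gives $\chi=\sum(e_x-1)$. Therefore $\kappa=\sum(e_x-1/e_x)$. ∎

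## 6. The Arakelov metric

We keep the notation of Section 5. The letters $c$ and $c'$ denote positive constants independent of $n$.

**Lemma 6.1.** *The non-zero eigenvalues of $\Delta$ on deck-invariant functions are at least $c$. Under the hypotheses of Theorem 1.4, the full spectrum of $C_n$ satisfies*
$$\sum_{0<\lambda\le1}\lambda^{-1}=O(g_n).$$

*Proof.* Decompose $L^2(C_n)$ under the deck group. Each piece consists of sections $u$ of the flat bundle on $U$ attached to an irreducible unitary representation $\sigma$. Let $\mathcal D(u)$ be the Dirichlet energy.

By Lemma 5.1, the area density near $S$ is $O(y^{-2})$. Hardy's inequality therefore gives
$$\|u\|^2\le c'\big(\mathcal D(u)+\|u\|_W^2\big).\tag{6.2}$$
Together with the Poincaré inequality on $W$ and the min–max principle, this proves the first claim.

The heat trace at $t=1$ shows that $O(g_n)$ eigenvalues are at most 1. So for the second claim we may ignore all eigenvalues above a fixed positive constant.

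Fix generators $\gamma_j$ of $\pi_1(W)$, and let $\epsilon(\sigma)=\min_{\|\xi\|=1}\max_j\|\sigma(\gamma_j)\xi-\xi\|$. Applying the Poincaré inequality on a finite covering of $W$ by discs, as in [Br], gives
$$\epsilon(\sigma)^2\|u\|_W^2\le c'\mathcal D(u).\tag{6.3}$$

**Type L.** The identity component of the Zariski closure of the monodromy group is semisimple [D1, §4.2]. Salehi Golsefidy and Varjú [SV] show that the reductions of such a group modulo squarefree integers form a family of expanders. Hence $\epsilon(\sigma)\ge c$ for every non-trivial $\sigma$. By (6.2) and (6.3), all non-zero eigenvalues are bounded below.

**Type A.** Here $\sigma$ is a character of $H_1(G,\mathbb Z)$ with $\sigma^n=1$. By (6.2) and the compactness of the character torus, each $\sigma$ has a bounded number of eigenvalues below $c$. So it is enough to estimate the first eigenvalue $\lambda_1(\sigma)$.

Let $e^{2\pi i\alpha_s}$ be the monodromy around $s$, with $|\alpha_s|\le1/2$. If $\alpha_s\ne0$, the Fourier coefficients $u_k(y)$ tend to zero at infinity, and
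$$\int_{y_0}^\infty\big(|u_k'|^2+(k+\alpha_s)^2|u_k|^2\big)\,dy\ge|\alpha_s|\,|u_k(y_0)|^2 .$$
Average this over $1\le y_0\le2$ and apply the Poincaré inequality to $|u|$ on $W$. We obtain $|\alpha_s|\,\|u\|_W^2\le c'\mathcal D(u)$. With (6.2) and (6.3), this gives
$$\lambda_1(\sigma)\ge c\Big(\epsilon(\sigma)^2+\sum_s|\alpha_s|\Big).$$

Let $t$ and $a$ be the dimensions of the toric and abelian parts of $G$, so that $d_n=n^{t+2a}$. The loops around $S$ span a subgroup of rank $t$ in $H_1(G,\mathbb Z)$. In suitable rational coordinates $(\alpha,\alpha')\in\mathbb R^t\times\mathbb R^{2a}$ near the trivial character, we thus have $\lambda_1\ge c(|\alpha|+|\alpha'|^2)$. Away from the trivial character, $\lambda_1\ge c$.

The number of our characters with $|\alpha|+|\alpha'|^2\le r$ is $O((1+nr)^t(1+n\sqrt r)^{2a})$. We sum over dyadic values of $r$.

- The range $r\ge c/n$ contributes $O(d_n\sum r^{t+a-1})=O(d_n)$, because $t+a\ge2$.
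- Non-trivial characters with smaller $r$ exist only if $a\ge1$, and they satisfy $r\ge c/n^2$. They contribute $O(n^{2a}\sum r^{a-1})$. This is $O(n^{2a})$ if $a\ge2$. It is $O(n^2\log n)$ if $a=1$, and then $t\ge1$.

In all cases the total is $O(d_n)$. ∎

*Proof of Theorem 1.4.* Write $g=g_n$. Let $\mu$ and $\mu_{\rm Ar}$ be the hyperbolic and Arakelov probability measures. Normalize $dd^c$ by $dd^c\log|z|=\delta_0$.

Let $\mathbf g_\mu$ be the Green function of $\mu$, with mean zero and a singularity of the form $\log\operatorname{dist}$. Let $\mathsf R$ be the $\mu$-average of $\mathbf g_\mu-\log\operatorname{dist}$ on the diagonal. Define $u$ and $E$ by
$$dd^cu=\mu_{\rm Ar}-\mu,\qquad\int u\,\mu=0,\qquad E=-\int u\,dd^cu.$$

The Arakelov Green function is $\mathbf g_\mu(x,x')-u(x)-u(x')-E$. Let $b$ be the logarithm of the ratio of the Arakelov and hyperbolic norms on tangent vectors. Then $b$ has $\mu$-average $\mathsf R-E$. Comparing curvatures gives $b=(2g-2)u+\mathsf R-E$. Hence this embedding contributes
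$$(2g-2)\int b\,(\mu+\mu_{\rm Ar})=(4g-4)(\mathsf R-gE)$$
to $\omega_{\rm Ar}^2-\omega^2_{\rm hyp}$.

In terms of the heat kernel $p_t$, we have $\mathbf g_\mu=-2\pi\int_0^\infty(p_t-1/{\rm Area})\,dt$. Lemmas 5.1 and 6.1 then give
$$\mathsf R=-\frac{2\pi}{\rm Area}\sum_{\lambda>0}\frac{e^{-\lambda}}\lambda+O(1)=O(1).$$

Write $\mu_{\rm Ar}=\Phi\mu$. The mean value inequality for holomorphic forms and the bound on the injectivity radius show that $\Phi=O(1)$. Since $\Phi$ is deck-invariant, the first claim of Lemma 6.1 gives
$$E=\frac{2\pi}{{\rm Area}^2}\,\langle\Phi-1,\Delta^{-1}(\Phi-1)\rangle=O(1/g).$$

Thus $\omega^2_{\rm Ar}=\omega^2_{\rm hyp}+O(g)$, and Theorem 1.2(3) gives the formula for $\omega_{\rm Ar}^2$. Finally, Noether's formula [MB] reads $12h=\omega^2_{\rm Ar}+\delta_{\rm fin}+\delta_{\rm Fal}+O(g)$. Comparing it with (2.6) and using Lemma 5.2 gives $\delta_{\rm Fal}=O(g)$. ∎
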